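\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\proj}{Proj}
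\DeclareMathOperator{\diag}{diag}

\title[Spectrum of separable states]{Limiting spectral distribution of uniformly random separable states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limiting spectral distribution of a state drawn uniformly from the set of separable states on $\C^p\otimes\C^d$. If both dimensions diverge, at arbitrary rates, the centered and rescaled state is asymptotically a GUE matrix, and its eigenvalues obey the semi-circle law with an explicit variance. If one dimension stays fixed, the eigenvalue distribution converges to a deterministic law without atoms, and these laws interpolate between the Marchenko--Pastur law and the semi-circle.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The spectrum of a typical quantum state is described by a classical theorem of random matrix theory. A state on $\C^N$ is a positive semidefinite matrix of trace one. Given a Hermitian matrix $A$ of size $N$, let
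\[
\mu_A:=\frac1N\sum_{j=1}^N\delta_{\lambda_j(A)}
\]
be its empirical spectral distribution. For a sequence of random Hermitian matrices, we write $A\Rightarrow\mu$ when $\mu_A$ converges weakly in probability to $\mu$. A state $\rho$ drawn uniformly, that is, according to the Lebesgue measure on the set of states, is a normalized square Wishart matrix \cite{ZS}. Hence $N\rho$ converges in this sense to the Marchenko--Pastur law on $[0,4]$.

Now let $N=pd$ with $p\le d$. A state on $\C^p\otimes\C^d$ is \emph{separable} if it belongs to
\[
\Sep(p,d):=\operatorname{conv}\{P_x\otimes P_y:\ x\in\C^p,\ y\in\C^d,\ |x|=|y|=1\},\qquad P_x:=xx^*,
\]
and \emph{entangled} otherwise. The study of the volume of this convex body goes back to \cite{ZHSL}. Aubrun and Szarek \cite{AS} showed that, for $p=d$, it occupies a fraction $(\Theta(1)/\sqrt d)^{d^4-1}$ of the set of states; see also \cite{ASY}. The Marchenko--Pastur law is therefore a statement about entangled states, and gives no information on separable ones. Our aim is to find its separable counterpart: the limiting spectral distribution of a state drawn uniformly from $\Sep(p,d)$.

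This gap was pointed out by Lancien, Santos and Youssef \cite{LSY}. The results known to us concern models that are separable by construction. Ambainis, Harrow and Hastings \cite{AHH} considered mixtures of $\Theta(N)$ independent pure product states and found Marchenko--Pastur laws. The central limit theorem of \cite{LSY}, revisited in \cite{Sk,NP}, concerns the free limit of sums $\sum_kM_k\otimes M_k$. For positive $M_k$ it produces the free convolution of a semi-circle law with a classical convolution of two semi-circle laws. The answer thus depends on the model and on its parameters, and neither result tells us what most separable states look like.

For $\alpha\ge0$, define
\begin{equation}\label{eq:theta}
\theta(\alpha):=\inf_{z_1,z_2>1}\Big(2+\frac4{z_1-1}+\frac4{z_2-1}\Big)\big(\alpha\log z_1+\log z_2\big).
\end{equation}
We have $\theta(0)=4$ and $\theta(1)=4\min_{z>1}\frac{z+3}{z-1}\log z\approx12.875$. Let $\mu_{sc}$ be the semi-circle law on $[-2,2]$. By a GUE matrix of size $N$ we mean a standard Gaussian vector $G$ in the space of Hermitian matrices, so that $G/\sqrt N\Rightarrow\mu_{sc}$. Our main result covers all regimes of the two dimensions.

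\begin{theorem}\label{th:main}
Let $p\le d$ and $N=pd$, let $\rho$ be uniformly distributed on $\Sep(p,d)$, and let $d\to\infty$.
\begin{enumerate}
\item If $p$ is fixed, there is a deterministic probability measure $\nu_p$, without atoms and supported in $[0,(p+1)^2/p]$, such that $N\rho\Rightarrow\nu_p$.
\item If $p\to\infty$, at any rate, then
\[
S_d:=\sqrt{\frac{p}{\theta(p/d)}}\,\big(N\rho-I\big)\ \Rightarrow\ \mu_{sc}.
\]
Moreover, $\rho$ can be coupled with a GUE matrix $G$ of size $N$ in such a way that
\begin{equation}\label{eq:coupling}
\E\,\frac1N\Tr\Big[\Big(S_d-\frac G{\sqrt N}\Big)^2\Big]\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{theorem}

The main obstacle is the absence of a usable description of the measure. Its entries are dependent, its symmetry group is too small to yield a joint eigenvalue density, and deciding membership in its support is NP-hard \cite{Gu}. We use instead the fact that it has maximal entropy among the measures on $\Sep(p,d)$. The thin-shell theorem of Klartag and Lehec \cite{KL} and Talagrand's inequality \cite{Ta} make this property stable: a suitable reference measure with nearly the right entropy is close to the uniform one in Wasserstein distance.

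For fixed $p$, the reference measure is a penalized Gibbs measure. We simulate it from finitely many GUE matrices by a formula that does not depend on $d$. The use of Langevin dynamics for this purpose comes from Guionnet and Shlyakhtenko \cite{GS} and Jekel \cite{Je}, who treat strongly convex potentials.

For $p\to\infty$, the reference measure is the GUE itself. The constant $\sqrt\theta$ enters as the ground state energy of a bipartite spherical spin glass. Such energies are studied in \cite{McK,Ki,Su2,BS}, and we claim no novelty for its value. We bound it from above by the Kac--Rice method of \cite{ABC,McK}, which was applied to entanglement in \cite{DM}. In the other direction, we average the approximate critical points of the spin glass to build a separable state that reproduces the Gaussian disorder. This is inspired by Subag's second moment method \cite{Su1}. Our weights involve no Hessian determinant, and their second moment has a closed form.

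Since \eqref{eq:coupling} approximates the whole matrix, it also applies to the realignment of $\rho$, studied for Wishart states in \cite{AN}. This is the linear map given by $(A\otimes B)^{\mathsf R}=\operatorname{vec}(A)\operatorname{vec}(B)^T$.

\begin{corollary}\label{cor:main}
The following hold.
\begin{enumerate}
\item The law $\nu_1$ is the Marchenko--Pastur law, and the image of $\nu_p$ under $x\mapsto\frac{\sqrt p}2(x-1)$ converges weakly to $\mu_{sc}$ as $p\to\infty$.
\item If $\rho$ is uniform on $\Sep(d,d)$, the empirical singular value distribution of $\sqrt{d^5/\theta(1)}\,\rho^{\mathsf R}$ converges weakly in probability to the quarter-circle law on $[0,2]$.
\end{enumerate}
\end{corollary}

For the first item, apply the second part of the theorem along a sequence $d=d(p)$ that grows fast enough. For the second, observe that realignment is a Hilbert--Schmidt isometry and that $I^{\mathsf R}$ has rank one. Expanding $G$ in a product of Hermitian orthonormal bases shows that $G^{\mathsf R}$ has the singular values of a real Ginibre matrix, so \eqref{eq:coupling} gives the claim.

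The proof also treats the dual body. A Hermitian matrix $\omega$ is \emph{block-positive} if $\Tr(\omega\rho)\ge0$ for all separable $\rho$. These are the Choi matrices of positive maps, and they include all entanglement witnesses.

\begin{corollary}\label{cor:dual}
Let $\omega$ be uniformly distributed among the block-positive matrices of trace one on $\C^p\otimes\C^d$. If $d\ge p\to\infty$, then $\sqrt{\theta(p/d)/p}\,(N\omega-I)\Rightarrow\mu_{sc}$.
\end{corollary}

Section~\ref{sec:prelim} fixes the notation and collects general tools. Section~\ref{sec:variance} records two properties of the function $\theta$. In Section~\ref{sec:existence} we prove the existence of the limit for fixed $p$. Section~\ref{sec:proof} completes the proof of Theorem~\ref{th:main} and proves Corollary~\ref{cor:dual}.

\section{Preliminaries and notations}\label{sec:prelim}

For $p=1$ every state is separable and the theorem is classical, so we assume $2\le p\le d$. Let $\Hs_n$ be the real space of Hermitian matrices of size $n$, with inner product $\langle A,B\rangle=\Tr(AB)$ and norm $\|\cdot\|_2$, and let $\Hs_n^0$ be its traceless part. The operator norm is $\|\cdot\|$. We write $\Hs=\Hs_N=\Hs_p\otimes\Hs_d$ and $\Hs^0=\Hs^0_N$. There is an orthogonal decomposition
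\[
\Hs=\R I\oplus\cV_1\oplus\cV_2\oplus\cV,\qquad \cV_1=\Hs_p^0\otimes I,\quad\cV_2=I\otimes\Hs_d^0,\quad\cV=\Hs_p^0\otimes\Hs_d^0,
\]
whose summands are irreducible under conjugation by $U(p)\times U(d)$. We denote by $A_E$ the projection of $A$ onto a subspace $E$, and by $A^0$ its traceless part. The letter $G$ denotes a standard Gaussian vector in $\Hs$, and $\gamma$ is the standard Gaussian measure of the space at hand.

Let $\cC\subset\Hs$ be the closed convex cone generated by $\Sep(p,d)$, and let $\cC^*$ be the cone of block-positive matrices. Let $\Tr_1$ be the partial trace over $\C^p$. Every $Z\in\cC$ satisfies
\begin{equation}\label{eq:reduction}
0\le Z\le I\otimes\Tr_1Z,\qquad \|Z\|_2\le\|\Tr_1Z\|_2\le\sqrt p\,\|Z\|_2 .
\end{equation}
The operator inequality holds for $P_x\otimes P_y$ and extends by linearity. Pairing it with $Z$ gives the first norm inequality, and the second is Cauchy--Schwarz.

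We write $W_2$ for the quadratic Wasserstein distance and $H(\cdot\,|\,\cdot)$ for the relative entropy. The Hoffman--Wielandt inequality gives $W_2(\mu_A,\mu_B)\le\|A-B\|_2/\sqrt N$ for $A,B\in\Hs$. Talagrand's inequality \cite{Ta,OV} states that if $\pi'$ has density proportional to $e^{-U}$, with $U-\frac\lambda2\|\cdot\|_2^2$ convex, then
\begin{equation}\label{eq:talagrand}
W_2(\pi,\pi')^2\le\frac2\lambda H(\pi\,|\,\pi')
\end{equation}
for every probability measure $\pi$. We also use the thin-shell theorem.

\begin{theorem}[Klartag and Lehec \cite{KL}]\label{th:thin}
There is a universal constant $C$ such that every centered log-concave random vector $X$ in $\R^n$ with identity covariance satisfies $\var(\|X\|_2^2)\le Cn$.
\end{theorem}

\begin{lemma}\label{lem:laplace}
Let $X$ have a log-concave density on $\R^n$, $n\ge2$, which is invariant under a group of orthogonal maps acting irreducibly. Let $u=\E\|X\|_2^2$. Then, for all $\lambda\ge0$ and $\eta\in(0,1)$,
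\[
\log\E e^{-\lambda\|X\|_2^2}\le-\lambda u+\frac{C\lambda^2u^2}n,\qquad
\Pb\big(\|X\|_2^2\le(1-\eta)u\big)\le e^{-c\eta^2n},
\]
where $c,C>0$ are universal.
\end{lemma}

\begin{proof}
Let $\psi(\lambda)$ be the left-hand side of the first inequality, and tilt the law of $X$ by $e^{-\lambda\|x\|_2^2}$. The tilted law is log-concave and invariant, so it is centered and has scalar covariance. Its second moment is $-\psi'(\lambda)\le u$. Theorem~\ref{th:thin} gives $\psi''(\lambda)\le Cu^2/n$, and Taylor's formula proves the first inequality. The second follows from Markov's inequality with $\lambda$ a small multiple of $\eta n/u$.
\end{proof}

The partial traces of a uniform separable state can be computed exactly, using the invariance under local changes of basis that was exploited in \cite{LA}.

\begin{lemma}\label{lem:marginals}
Let $Y$ have density proportional to $e^{-\sqrt N\Tr y}$ on $\cC$, or on $\cC^*$. Then the following hold.
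\begin{enumerate}
\item The matrix $\rho=Y/\Tr Y$ is uniform on the trace one section of the cone. It is independent of $\sqrt N\Tr Y$, which has the Gamma law of parameter $N^2$.
\item The matrix $\sqrt N\Tr_1Y$ is a complex Wishart matrix of size $d$ with $p^2d$ degrees of freedom.
\item We have $\E Y=\sqrt NI$ and $\E\|(Y-\E Y)_E\|_2^2=\dim E$ for $E=\R I,\cV_1,\cV_2$. In particular, $\E\|\rho_{\cV_i}\|_2^2\le d^2/N^3$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item follows from polar coordinates. Let $B\in\Hs_d$ with $I+B>0$. Conjugation by $I\otimes(I+B)^{1/2}$ maps the cone onto itself and has Jacobian $\det(I+B)^{pN}$. Hence
\[
\E e^{-\sqrt N\langle Y,I\otimes B\rangle}=\det(I+B)^{-pN},
\]
which is the Laplace transform of the announced Wishart law. Expanding to second order gives $\var\langle Y,I\otimes B\rangle=\|I\otimes B\|_2^2$, and the same argument applies to the other factor. By invariance, $\E Y$ is a multiple of $I$, which is determined by the first item. Finally, $\E\|Y_{\cV_i}\|_2^2=\E(\Tr Y)^2\,\E\|\rho_{\cV_i}\|_2^2$ and $\E(\Tr Y)^2\ge N^3$.
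\end{proof}

We next place a product of operator norm balls inside the separable cone, in the spirit of the volume estimates of \cite{AS}. Let $(F_a)_{a\le p^2}$ be the orthonormal basis of $\Hs_p$ formed by the matrices $E_{jj}$, $(E_{jk}+E_{kj})/\sqrt2$ and $i(E_{jk}-E_{kj})/\sqrt2$, $j<k$. Set
\[
\cQ:=\Big\{\sum_aF_a\otimes A_a:\ A_a\in\Hs_d,\ \|A_a\|\le4\sqrt d\Big\},\qquad b:=8p\sqrt d .
\]

\begin{lemma}\label{lem:cube}
Every $Q\in\cQ$ satisfies $\|Q\|_2\le4N$ and $Q+bI\in\cC$. For $d$ large and all $v\in\Hs$,
\[
\Pb(v+G\in\cQ)\ge2^{-p^2}e^{-\|v\|_2^2/2}.
\]
\end{lemma}

\begin{proof}
The norm bound is immediate. Decompose $F_a=F_a^+-F_a^-$ into positive and negative parts. Then
\[
F_a\otimes A_a+4\sqrt d\,(F_a^++F_a^-)\otimes I=F_a^+\otimes(4\sqrt dI+A_a)+F_a^-\otimes(4\sqrt dI-A_a)\in\cC .
\]
Since $\sum_a(F_a^++F_a^-)=(1+\sqrt2(p-1))I$, summing over $a$ gives $Q+bI\in\cC$. The $p^2$ coefficients of $G$ are independent GUE matrices of size $d$. For $d$ large, each has norm at most $4\sqrt d$ with probability at least $1/2$, so $\gamma(\cQ)\ge2^{-p^2}$. Finally, $\cQ$ is symmetric, so $\gamma(\cQ-v)=e^{-\|v\|_2^2/2}\int_\cQ\cosh\langle x,v\rangle\,d\gamma(x)$.
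\end{proof}

\section{Properties of the limiting variance}\label{sec:variance}

For $z=(z_1,z_2)\in(1,\infty)^2$, write
\[
A(z):=2+\frac4{z_1-1}+\frac4{z_2-1}.
\]
The function $\theta$ is an infimum of nondecreasing affine functions, so it is nondecreasing, concave and continuous on $[0,\infty)$. The inequality $\log z\ge2\frac{z-1}{z+1}$, which is sharp as $z\to1$, gives $\theta(0)=4$. The choice $z_1=z_2=5$ gives $\theta(1)<13$. The formula for $\theta(1)$ in the introduction follows from the convexity of $t\mapsto1/(e^t-1)$.

We first locate the infimum in \eqref{eq:theta}. Fix $\alpha>0$ and put $\alpha_1=\alpha$, $\alpha_2=1$. For $s>0$, let $u_i=u_i(s)$ be the positive root of $u_i(u_i+s)=\alpha_i$, and set
\begin{equation}\label{eq:param}
z_i(s):=1+\frac s{u_i}=\frac{\alpha_i}{u_i^2},\qquad \xi(s):=s+2u_1+2u_2 .
\end{equation}
Then $z_i(s)$ increases from $1$ to $\infty$, and $\alpha_i=s^2z_i/(z_i-1)^2$. The function
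\[
\chi(z):=\frac{z\log z-z+1}{(z-1)^2}=\int_0^1\frac{1-t}{1+t(z-1)}\,dt
\]
decreases from $1/2$ to $0$ on $(1,\infty)$. Hence there is a unique $s_*>0$ with
\[
\chi(z_1(s_*))+\chi(z_2(s_*))=\tfrac12 .
\]

\begin{proposition}\label{prop:optimizer}
We have $\xi(s_*)=\sqrt{\theta(\alpha)}$. Moreover, there is $s_0\in(0,s_*)$ such that $\xi'>0$ on $[s_0,\infty)$.
\end{proposition}

\begin{proof}
Let $B(z)=\alpha_1\log z_1+\alpha_2\log z_2$. Since $\sqrt{AB}=\inf_{s>0}(B/s+sA/4)$,
\[
\sqrt{\theta(\alpha)}=\inf_{s>0}P(s),\qquad P(s):=\frac s2+\sum_{i=1,2}\inf_{z>1}\Big(\frac{\alpha_i\log z}s+\frac s{z-1}\Big).
\]
The inner infima are attained at $z_i(s)$. Evaluating $A$ and $B$ there,
\[
P'(s)=\frac A4-\frac B{s^2}=\frac12-\chi(z_1(s))-\chi(z_2(s)).
\]
Thus $P$ is minimal at $s_*$, where $P=s_*A/2=\xi(s_*)$.

Next, $u_i'=-1/(z_i+1)$, so $\xi'=1-\sum_i2/(z_i+1)$ is increasing in $s$. Jensen's inequality for the density $2(1-t)$ gives $\chi(z)\ge3/(2z+4)>1/(z+1)$. Therefore $\xi'(s_*)>0$.
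\end{proof}

The second property is the inequality behind our second moment computation.

\begin{proposition}\label{prop:key}
For $a,r_1,r_2\in(0,1)$, define $z_1,z_2$ and $g$ by
\begin{equation}\label{eq:zg}
\begin{gathered}
z_1=\frac{1-a^2r_1r_2^2}{1-r_1},\qquad z_2=\frac{1-a^2r_1^2r_2}{1-r_2},\\
\frac1g=1+\frac1{ar_1r_2}+\frac{2(1-r_1)}{r_1(1-ar_2)}+\frac{2(1-r_2)}{r_2(1-ar_1)}.
\end{gathered}
\end{equation}
Then $z_i\ge1+(1-a^2)r_i$, and for every $\alpha\ge0$,
\[
\theta(\alpha)\,g\le\alpha\log z_1+\log z_2 .
\]
\end{proposition}

\begin{proof}
We have $z_1-1=r_1(1-a^2r_2^2)/(1-r_1)$, and symmetrically for $z_2$. This proves the first claim and yields
\[
ar_1r_2\Big(\frac1g-A(z)\Big)=1-ar_1r_2-(1-r_1)\frac{2ar_2}{1+ar_2}-(1-r_2)\frac{2ar_1}{1+ar_1}.
\]
Since $2ar/(1+ar)\le\sqrt r$, the right-hand side is at least
\[
1-r_1r_2-(1-r_1)\sqrt{r_2}-(1-r_2)\sqrt{r_1}=(1-\sqrt{r_1r_2})(1-\sqrt{r_1})(1-\sqrt{r_2})\ge0 .
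\]
So $gA(z)\le1$, and the result follows from \eqref{eq:theta}.
\end{proof}

\section{Existence of the limit}\label{sec:existence}

In this section $p$ is fixed, $d$ is large, and the constants $C$ may depend on $p$. We prove the first part of Theorem~\ref{th:main}.

Identify $y=\sum_aF_a\otimes y_a\in\Hs$ with the tuple $(y_a)\in\Hs_d^{p^2}$. A \emph{formula} is a map between tuples of Hermitian matrices obtained from the variables and the identity matrix by finitely many real linear combinations and positive parts $X\mapsto X_+$. Its length and its coefficients do not depend on $d$. It is \emph{homogeneous} if it does not use the identity matrix, in which case it commutes with multiplication by positive scalars. We start by showing that the nearest point projection $\proj_\cC$ is almost a formula.

\begin{lemma}\label{lem:projection}
For every $\eta>0$ there is a homogeneous formula $\Phi$ such that $\|\Phi(y)-\proj_\cC y\|_2\le\eta\|y\|_2$ for all $d$ and all $y\in\Hs$.
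\end{lemma}

\begin{proof}
Let $P_1,\dots,P_J$ be a $\delta$-net, in operator norm, of the rank one projections on $\C^p$. For $X\in\Hs_d^J$ put $\cT X=\sum_jP_j\otimes X_j$, so that $\|\cT\|^2\le J$. Let $\cC_J\subset\cC$ be the image under $\cT$ of the tuples of positive semidefinite matrices. For such a tuple,
\begin{equation}\label{eq:coercive}
\sum_j\|X_j\|_2^2\le\Big\|\sum_jX_j\Big\|_2^2\le p\|\cT X\|_2^2
\end{equation}
by \eqref{eq:reduction}. In particular, $\cC_J$ is closed.

Write $z=\proj_\cC y$ as a positive combination of matrices $P_x\otimes P_{x'}$, and round each $P_x$ to the net. This gives $z'\in\cC_J$ with $\pm(z-z')\le\delta I\otimes\Tr_1z$. Hence $\|z-z'\|_2\le\delta p\|z\|_2\le\delta p\|y\|_2$, and
\[
\dist(y,\cC_J)\le\dist(y,\cC)+\delta p\|y\|_2 .
\]
We minimize $f(X)=\frac12\|y-\cT X\|_2^2$ over positive tuples by projected gradient descent:
\[
X^{(0)}=0,\qquad X^{(k+1)}=\big(X^{(k)}-J^{-1}\cT^*(\cT X^{(k)}-y)\big)_+ .
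\]
Each $X^{(k)}$ is a homogeneous formula in $y$. The standard bound for this scheme \cite[Theorem 3.1]{BT} is $f(X^{(k)})-f(X^*)\le J\|X^*\|_2^2/(2k)$, where $X^*$ is a minimizer. Since $\cT X^*$ is the projection of $y$ onto a convex cone, \eqref{eq:coercive} gives $\|X^*\|_2^2\le p\|y\|_2^2$. As $\cT X^{(k)}\in\cC$, we obtain
\[
\|\cT X^{(k)}-z\|_2^2\le\|y-\cT X^{(k)}\|_2^2-\dist(y,\cC)^2\le\Big(2\delta p+\delta^2p^2+\frac{Jp}k\Big)\|y\|_2^2 .
\]
Choose $\delta$ small and then $k$ large.
\end{proof}

Let $Y$ be as in Lemma~\ref{lem:marginals} for the cone $\cC$, and let $\pi$ be its law. That lemma and \eqref{eq:reduction} give $\E\|Y\|_2^2\le2pN^2$. We replace $\pi$ by a strongly log-concave measure. For $\lambda\in(0,1)$, set
\[
\delta=\lambda^3,\qquad\kappa=5/\delta^2,\qquad y_*=(1-1/\lambda)\sqrt NI,
\]
and let $\tilde\pi$ have density $e^{-U}/\tilde Z$ on $\Hs$, where
\[
U(y):=\frac{(1+\delta)\lambda}2\|y-y_*\|_2^2+\frac\kappa2\dist(y,\cC)^2 .
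\]

\begin{lemma}\label{lem:penalty}
We have $W_2(\pi,\tilde\pi)^2\le C\lambda N^2+C/\lambda$.
\end{lemma}

\begin{proof}
Let $\pi_\lambda$ have density $e^{-\lambda\|y-y_*\|_2^2/2}/Z_\lambda$ on $\cC$. By the choice of $y_*$, it is the tilt of $\pi$ by $e^{-\lambda q/2}$, where $q(y)=\|y-\sqrt NI\|_2^2$. Put $q_1=\|y_\cV\|_2^2$ and $q_2=\|y_{\cV_2}\|_2^2$. Then $q\ge q_1+q_2$, and $\E q=\E q_1+\E q_2+p^2$ under $\pi$ by Lemma~\ref{lem:marginals}. The marginals $Y_\cV$ and $Y_{\cV_2}$ are log-concave and invariant, and they live in spaces of dimension at least $N^2/C$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:laplace} give
\begin{equation}\label{eq:tilt}
H(\pi\,|\,\pi_\lambda)=\frac\lambda2\E q+\log\E e^{-\lambda q/2}
\le\frac\lambda2\E q+\frac12\sum_{i=1,2}\log\E e^{-\lambda q_i}\le C\lambda^2N^2+C .
\end{equation}

We now compare $\tilde Z$ with $Z_\lambda$. For $y\in\Hs$, let $v=y-\proj_\cC y$ and $y'=y+\delta G+\delta bI$. By Lemma~\ref{lem:cube}, the event $\{v+\delta G\in\delta\cQ\}$ has probability at least $2^{-p^2}e^{-\|v\|_2^2/(2\delta^2)}$. On this event, $y'\in\cC$ and $\|y'-y\|_2\le\|v\|_2+C\delta N$, so that
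\[
\|y'-y_*\|_2^2\le(1+\delta)\|y-y_*\|_2^2+\frac4\delta\|v\|_2^2+C\delta N^2 .
\]
By translation invariance of the Lebesgue measure and the choice of $\kappa$,
\[
Z_\lambda=\int_\Hs\E\Big[\mathbf 1_\cC(y')e^{-\lambda\|y'-y_*\|_2^2/2}\Big]dy\ge2^{-p^2}e^{-C\delta N^2}\tilde Z .
\]
Since $\E\|Y-y_*\|_2^2\le CN^2/\lambda^2$, we deduce from \eqref{eq:tilt} that
\[
H(\pi\,|\,\tilde\pi)=H(\pi\,|\,\pi_\lambda)+\frac{\delta\lambda}2\E\|Y-y_*\|_2^2+\log\frac{\tilde Z}{Z_\lambda}\le C\lambda^2N^2+C .
\]
The lemma follows from \eqref{eq:talagrand}.
\end{proof}

\begin{proposition}[Existence]\label{prop:existence}
The first part of Theorem~\ref{th:main} holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:marginals}, we may take $Y/\sqrt N=(1+o(1))N\rho$, with a scalar factor that tends to $1$ in probability. It is thus enough to study $Y/\sqrt N$.

Fix $\eps\in(0,1)$, and choose $\lambda$ such that $W_2(\pi,\tilde\pi)\le\eps N$ for $d$ large. Let $(B_t)$ be a standard Brownian motion in $\Hs$, and consider
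\[
dY_t=-\nabla U(Y_t)\,dt+\sqrt2\,dB_t,\qquad Y_0=0 ,
\]
whose stationary law is $\tilde\pi$. By strong convexity, two solutions driven by the same Brownian motion approach each other at rate $e^{-\lambda t}$. The second moment of $\tilde\pi$ is at most $CN^2$. Hence there is a time $T$, independent of $d$, such that the law of $Y_T$ is within $\eps N$ of $\tilde\pi$ in $W_2$.

The gradient
\[
\nabla U(y)=(1+\delta)\lambda(y-y_*)+\kappa(y-\proj_\cC y)
\]
is $(\kappa+2)$-Lipschitz, and $\|\nabla U(0)\|_2\le2N$. Gronwall's lemma gives $\|Y_t\|_{L^2}\le C'N$ and $\|Y_t-Y_s\|_{L^2}\le C'N\sqrt{|t-s|}$ on $[0,T]$, where $C'$ depends only on $p,\lambda,T$. Let $D(y)$ be obtained from $\nabla U(y)$ by replacing $\proj_\cC$ with the formula of Lemma~\ref{lem:projection}, of accuracy $\eta\le1$. For $h=T/n$, define
\[
y_0=0,\qquad y_{k+1}=y_k-hD(y_k)+\sqrt2\,(B_{(k+1)h}-B_{kh}).
\]
The errors $e_k=\|y_k-Y_{kh}\|_{L^2}$ satisfy $e_{k+1}\le(1+C'h)e_k+C'h(\sqrt h+\eta)N$. We can therefore choose $n$ and $\eta$, independently of $d$, such that $e_n\le\eps N$. Altogether, $Y$ and $y_n$ can be coupled with $\|Y-y_n\|_{L^2}\le3\eps N$.

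By construction, $y_n/\sqrt N$ is a fixed formula evaluated at $np^2$ independent GUE matrices of size $d$, each divided by $\sqrt d$. With probability tending to one, these inputs have norm at most $3$. On such inputs, the Weierstrass theorem approximates the formula by noncommutative polynomials, in operator norm and uniformly in $d$. By Voiculescu's asymptotic freeness theorem \cite[Section 5.4]{AGZ}, normalized traces of polynomials in the inputs converge in probability to constants. It follows that $y_n/\sqrt N\Rightarrow\nu^\eps$ for some deterministic law $\nu^\eps$. By the Hoffman--Wielandt inequality,
\[
\limsup_{d\to\infty}\ \E\, d_{BL}\big(\mu_{Y/\sqrt N},\nu^\eps\big)\le3\eps ,
\]
where $d_{BL}$ is the bounded Lipschitz distance. Thus $(\nu^\eps)$ is Cauchy as $\eps\to0$, and its limit $\nu_p$ satisfies $Y/\sqrt N\Rightarrow\nu_p$.

The Wishart matrix of Lemma~\ref{lem:marginals} has norm $(1+o(1))(p+1)^2d$. Together with \eqref{eq:reduction}, this gives the bound on the support.

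Finally, the set $\cQ+bI\subset\cC$ has volume at least $2^{-p^2}$, and $\sqrt N\Tr y\le CN^2$ on it. The density of $\pi$ is therefore at most $e^{CN^2}$. Let $O$ be any closed neighborhood of $\nu_p$. For $d$ large, the set $\{\|y\|_2\le CN,\ \mu_{y/\sqrt N}\in O\}$ has $\pi$-measure at least $1/2$. Its Gaussian measure is then at least $e^{-C''N^2}$, with $C''$ independent of $O$. The spectral distribution of the GUE satisfies a large deviation principle at speed $N^2$, whose rate is infinite on measures with an atom \cite[Theorem 2.6.1]{AGZ}. Hence $\nu_p$ has no atoms.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

It remains to prove the second part of the theorem. From now on $d\ge p\to\infty$, and we write $\theta=\theta(p/d)\in[4,13)$. Set
\[
\Lambda:=\frac{N^2}{\sqrt{\theta d}},\qquad K:=\Lambda\big(\Sep(p,d)-I/N\big)\subset\Hs^0,
\]
so that $\sqrt NS_d$ is uniform on $K$. We show that $K$ is not wider on average than the ball of radius $N$, and that it almost contains a Gaussian vector. These two facts will force the uniform measure on $K$ to be close to $\gamma$.

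\subsection{Contribution of critical points}

Let $h(G):=\max_{x,y}\langle G,P_x\otimes P_y\rangle$.

\begin{proposition}\label{prop:width}
We have $\E h(G)\le(1+o(1))\sqrt{\theta d}$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that $p/d\to\alpha\in[0,1]$. Identify the unit spheres of $\C^p$ and $\C^d$ with the real spheres $S^{D_1}$ and $S^{D_2}$, where $D_1=2p-1$ and $D_2=2d-1$. On their product, consider
\[
f(x,y)=\sum_{i,j,k,l}g_{ijkl}\,x_ix_jy_ky_l ,
\]
with independent standard real Gaussian coefficients. Both $f$ and $\langle G,P_x\otimes P_y\rangle$ have unit variance. The covariance of $f$ is the smaller one, since $(\operatorname{Re}\langle x,x'\rangle)^2\le|\langle x,x'\rangle|^2$. Slepian's lemma gives $\E h(G)\le\E\max f$.

For $c_1,c_2\in[-1,1]$ we have $2-2c_1^2c_2^2\le4(1-c_1)+4(1-c_2)$. We may thus compare $f$ with $\sqrt2(g\cdot x+g'\cdot y)$, for independent standard Gaussian vectors $g,g'$, by the Sudakov--Fernique inequality. This gives
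\begin{equation}\label{eq:chevet}
\E\max f\le2\sqrt p+2\sqrt d,
\end{equation}
which settles the case $\alpha=0$. Assume now that $\alpha>0$, and use the notation \eqref{eq:param}.

Expand $f$ to second order at a point, in the coordinates $v\mapsto\sqrt{1-|v|^2}\,x+v$ on each sphere. The gradient has covariance $2I$, and the Hessian is $2\sqrt d\,M-2fI$. Here $M$ is a centered symmetric Gaussian matrix with diagonal blocks of sizes $D_1,D_2$ and with independent entries up to symmetry. Their variance is $1/(2d)$ at the off-diagonal positions of these blocks, and $1/d$ elsewhere. The variables $f$, $\nabla f$ and $M$ are independent.

By Wigner's theorem with a variance profile \cite{Sh}, $\E\mu_M$ converges to a compactly supported law $\varrho$. For large real $\xi$, it satisfies
\[
(\alpha_1+\alpha_2)\int\frac{d\varrho(t)}{\xi-t}=u_1+u_2,\qquad
\frac{\alpha_1}{u_1}=\xi-u_1-2u_2,\quad\frac{\alpha_2}{u_2}=\xi-2u_1-u_2,
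\]
with $u_i\sim\alpha_i/\xi$. With $s=\xi-2u_1-2u_2$, these equations say that $u_i=u_i(s)$ and $\xi=\xi(s)$. By Proposition~\ref{prop:optimizer}, the Stieltjes transform therefore extends to a real analytic function on $(\xi(s_0),\infty)$. By Stieltjes inversion, no such extension exists across the right endpoint of the support. So $\varrho$ is supported in $(-\infty,\xi(s_0)]$. Put $\xi_*=\xi(s_*)=\sqrt{\theta(\alpha)}$ and $\eta=\xi_*-\xi(s_0)>0$.

For $\xi\ge\xi_*$, the function $\varphi(t)=\log\max(|\xi-t|,\eta)$ is $1/\eta$-Lipschitz, and it equals $\log(\xi-t)$ on the support of $\varrho$. Thus $\Tr\varphi(M)$ is an $O(1)$-Lipschitz function of a standard Gaussian vector. Gaussian concentration gives, uniformly for $\xi\in[\xi_*,5]$,
\[
\E|\det(M-\xi I)|\le e^{\E\Tr\varphi(M)+O(1)}=\exp\Big(2d(\alpha_1+\alpha_2)\int\log(\xi-t)\,d\varrho(t)+o(d)\Big).
\]
Fix a small $\eps>0$. By the Kac--Rice formula \cite[Theorem 12.1.1]{AT}, the expected number of critical points with $f/\sqrt d\in[\xi_*+\eps,5]$ is
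\[
\prod_{i=1,2}\frac{\vol(S^{D_i})(2\sqrt d)^{D_i}}{(4\pi)^{D_i/2}}
\int_{\xi_*+\eps}^5\sqrt{\frac d{2\pi}}\,e^{-d\xi^2/2}\,\E|\det(M-\xi I)|\,d\xi
\le\int_{\xi_*+\eps}^5e^{d\Sigma(\xi)+o(d)}\,d\xi,
\]
where, by Stirling's formula,
\[
\Sigma(\xi)=\sum_{i=1,2}\alpha_i\log\frac e{\alpha_i}-\frac{\xi^2}2+2(\alpha_1+\alpha_2)\int\log(\xi-t)\,d\varrho(t).
\]
For $s>s_0$ we have $\Sigma'(\xi(s))=-s<0$. Moreover,
\[
\Sigma(\xi(s))=\sum_{i=1,2}\alpha_i\Big(\log z_i-1+\frac1{z_i}\Big)-\frac{s^2}2=s^2\Big(\chi(z_1)+\chi(z_2)-\frac12\Big).
\]
Indeed, the two sides of the first equality have derivative $-s\xi'(s)$, and their difference tends to $0$ as $s\to\infty$, because $z_i\sim s^2/\alpha_i$ and $\xi^2=s^2+4(\alpha_1+\alpha_2)+o(1)$.

Hence $\Sigma(\xi_*)=0$ and $\Sigma<0$ on $[\xi_*+\eps,5]$. The probability that $\max f/\sqrt d$ belongs to this interval therefore tends to $0$. Since $\max f$ has variance at most $1$, and mean at most $4\sqrt d$ by \eqref{eq:chevet}, we conclude that $\E\max f\le(\xi_*+\eps)\sqrt d+O(1)$. The result follows from the continuity of $\theta$.
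\end{proof}

\subsection{Contribution of pairs of product states}

In this subsection we prove the following.

\begin{proposition}\label{prop:approx}
We have $\dist(G^0,K)/N\to0$ in probability.
\end{proposition}

Fix $\eps\in(0,1)$, and let the constants $c,C$ depend on $\eps$. Set
\[
a=t^2=1-\eps,\qquad\beta^2=(1-\eps)\theta d,\qquad t,\beta>0 .
\]
For $v\perp x$, put $\dot P_x(v)=(xv^*+vx^*)/\sqrt2$. Given $\sigma=P_x\otimes P_y$, let $E_\sigma\subset\Hs$ be the span of $\sigma$ and of the tangent vectors $\dot P_x(v)\otimes P_y$ and $P_x\otimes\dot P_y(v')$. Let $\Pi_\sigma$ be the orthogonal projection onto $E_\sigma$. We define $w_\sigma$ as the density, with respect to $\gamma$, of the Gaussian law on $\Hs$ with mean $t\beta\sigma$ and covariance $\operatorname{Id}-t^2\Pi_\sigma$. The weight $w_\sigma(G)$ favors the approximate critical points of $\sigma\mapsto\langle G,\sigma\rangle$ at a level close to $\beta$.

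\begin{lemma}\label{lem:kernel}
Let $\sigma=P_x\otimes P_y$ and $\sigma'=P_{x'}\otimes P_{y'}$, with $r_1=|\langle x,x'\rangle|^2$ and $r_2=|\langle y,y'\rangle|^2$ in $(0,1)$. Then
\[
\Psi(r_1,r_2):=\E\big[w_\sigma(G)w_{\sigma'}(G)\big]=\frac{\Delta\,e^{\beta^2g}}{(1-a^2r_1r_2^2)^{p-2}(1-a^2r_1^2r_2)^{d-2}},
\]
where $g$ is given by \eqref{eq:zg} and $0\le\log\Delta\le C(r_1+r_2)^2$.
\end{lemma}

\begin{proof}
We first choose bases of $E_\sigma$ and $E_{\sigma'}$. Up to a phase, $x'=c_1x+s_1u$, where $c_1=\sqrt{r_1}$, $s_1=\sqrt{1-r_1}$ and $u\perp x$ is a unit vector. Let $u'=s_1x-c_1u$, which is orthogonal to $x'$. Let $(v_j)_{j\le2p-4}$ be a real orthonormal basis of $\{x,u\}^\perp$. The two families
\[
\big(P_x,\dot P_x(u),\dot P_x(iu),(\dot P_x(v_j))_j\big),\qquad\big(P_{x'},\dot P_{x'}(u'),\dot P_{x'}(iu'),(\dot P_{x'}(v_j))_j\big)
\]
are orthonormal, and the matrix of their mutual inner products is
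\[
\begin{pmatrix}r_1&\sqrt{2r_1(1-r_1)}\\ \sqrt{2r_1(1-r_1)}&1-2r_1\end{pmatrix}\oplus(-1)\oplus\sqrt{r_1}\,I_{2p-4}.
\]
Do the same for $y,y'$ and take tensor products. This gives orthonormal bases of $E_\sigma$ and $E_{\sigma'}$, starting with $\sigma$ and $\sigma'$, whose mutual inner products form the symmetric contraction
\[
\Gamma=\Gamma_0\oplus(-r_2)\oplus(-r_1)\oplus\sqrt{r_1}\,r_2I_{2p-4}\oplus r_1\sqrt{r_2}\,I_{2d-4},
\]
where
\[
\Gamma_0=\ell\ell^T-\diag(0,r_2,r_1),\qquad\ell=\Big(\sqrt{r_1r_2},\sqrt{2(1-r_1)r_2},\sqrt{2r_1(1-r_2)}\Big)^T .
\]

Let $X,X'$ be the coordinate vectors of $\Pi_\sigma G$ and $\Pi_{\sigma'}G$. Then $w_\sigma(G)=k(X,\beta e_1)$, where $k(\cdot,\zeta)$ is the density of $\mathcal N(t\zeta,(1-t^2)I)$ with respect to $\gamma$. This is Mehler's kernel, which is symmetric in its two arguments. Let $X_1,X_2$ be standard Gaussian vectors, independent of each other and of $G$. By the symmetry of $k$, the quantity $\Psi$ is the density of
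\[
\big(tX+\sqrt{1-t^2}\,X_1,\ tX'+\sqrt{1-t^2}\,X_2\big)
\]
with respect to $\gamma\otimes\gamma$, evaluated at $(\beta e_1,\beta e_1)$. This pair consists of standard Gaussian vectors with cross-covariance $a\Gamma$. Hence
\[
\Psi=\det(I-a^2\Gamma^2)^{-1/2}\exp\Big(\beta^2\big(1-e_1^T(I+a\Gamma_0)^{-1}e_1\big)\Big).
\]
With $D=\diag(1,1-ar_2,1-ar_1)$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:g}
1-e_1^T(I+a\Gamma_0)^{-1}e_1=\frac{ar_1r_2}{1+a\ell^TD^{-1}\ell}=g .
\end{equation}
The last two blocks of $\Gamma$ give the denominator in the statement, and $\Delta$ is the contribution of the first three. These form a $5\times5$ contraction whose entries are $O(r_1+r_2)$, since $|\ell|^2\le2(r_1+r_2)$. This gives the bound on $\Delta$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $x,y,x',y'$ be independent uniform unit vectors, and let $R=r_1r_2$. Then, for $p$ large,
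\[
\E\big[R\,(\Psi-1-a\beta^2R)\big]\le\frac C{Np^2}.
\]
\end{lemma}

\begin{proof}
The pair $(r_1,r_2)$ has density $(p-1)(d-1)(1-r_1)^{p-2}(1-r_2)^{d-2}$. Proposition~\ref{prop:key} gives $\beta^2g\le(1-\eps)(p\log z_1+d\log z_2)$. By Lemma~\ref{lem:kernel}, the product of $\Psi$ and this density is at most
\[
Cpd\,z_1^{2-\eps p}z_2^{2-\eps d}\le Cpd\,e^{-c(pr_1+dr_2)} .
\]
With $L=1+pr_1+dr_2$, it follows that $\E[L^8\Psi]\le C$.

We have $r_1+r_2\le L/p$ and $R\le L^2/N$, so that $dR\le L^2/p$. By \eqref{eq:g}, $|g-aR|\le CR(r_1+r_2)$. Thus $\phi=\log\Psi\ge0$ satisfies
\[
|\phi-a\beta^2R|\le C(r_1+r_2)^2+CdR(r_1+r_2)\le\frac{CL^3}{p^2},\qquad\phi\le\frac{CL^3}p .
\]
Since $e^\phi-1-\phi\le\phi^2e^\phi$, we obtain
\[
R\,(\Psi-1-a\beta^2R)\le\frac{CL^8\Psi}{Np^2},
\]
and it remains to take the expectation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
By definition, $\E w_\sigma(G)=1$ and $\E[w_\sigma(G)G]=t\beta\sigma$. Therefore
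\[
\tilde w_\sigma:=w_\sigma(G)-1-t\beta\langle G,\sigma\rangle
\]
is orthogonal to the affine functions of $G$, and $\E[\tilde w_\sigma\tilde w_{\sigma'}]=\Psi-1-a\beta^2R$. Let $d\sigma$ be the uniform measure on pure product states, and define
\[
F:=\E\Big[\int w_\sigma(G)\,\sigma\,d\sigma\ \Big|\ G_\cV\Big],\qquad
\cE:=\E\Big[\int\tilde w_\sigma\,\sigma\,d\sigma\ \Big|\ G_\cV\Big].
\]
The weights $w_\sigma$ are nonnegative, so $F\in\cC$. For $B\in\Hs_n^0$ and $x$ uniform on the unit sphere of $\C^n$, we have $\E[\langle B,P_x\rangle P_x]=B/(n(n+1))$. Hence
\[
F=\frac IN+\frac{t\beta}{p(p+1)d(d+1)}\,G_\cV+\cE .
\]
Since $\langle\sigma,\sigma'\rangle=R$, Jensen's inequality and Lemma~\ref{lem:second} give $\E\|\cE\|_2^2\le C/(Np^2)$. Consequently,
\[
\E(\Tr F-1)^2\le\frac C{p^2},\qquad\E\|\Lambda\cE\|_2^2\le\frac{CN^2}p .
\]
Moreover, $\Lambda t\beta/(p(p+1)d(d+1))\to1-\eps$ and $\E\|G^0-G_\cV\|_2^2\le2d^2=o(N^2)$. The point $\Lambda F^0/\Tr F$ belongs to $K$. By these estimates, its distance to $(1-\eps)G^0$ is $o(N)$ in probability. Since $\|G^0\|_2/N\to1$ and $\eps$ is arbitrary, the proposition follows.
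\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $m=N^2-1$, let $\Ball$ be the unit ball of $\Hs^0$, and set $v_N=(2\pi e)^{m/2}$. Then $\vol(N\Ball)=v_Ne^{o(N^2)}$. Centered balls have the smallest volume among sets of given Gaussian measure, so
\begin{equation}\label{eq:gaussvol}
\gamma(\Omega)\ge\tfrac12\quad\Longrightarrow\quad\vol(\Omega)\ge v_Ne^{-o(N^2)} .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $X$ be uniform on a convex body $K'\subset\Hs^0$ that is invariant under $U(p)\times U(d)$. Assume that
\begin{enumerate}
\item[(a)] $\vol(K')\le v_Ne^{o(N^2)}$;
\item[(b)] $\vol\big(K'\cap(1+\eta_d)N\Ball\big)\ge v_Ne^{-o(N^2)}$ for some sequence $\eta_d\to0$;
\item[(c)] $\E\|X_{\cV_1}\|_2^2+\E\|X_{\cV_2}\|_2^2=o(N^2)$.
\end{enumerate}
Then $X$ and $G$ can be coupled so that $\E\|X-G\|_2^2=o(N^2)$.
\end{lemma}

\begin{proof}
By (a) and (b), $\Pb(\|X_\cV\|_2\le(1+\eta_d)N)\ge e^{-o(N^2)}$. The vector $X_\cV$ satisfies the assumptions of Lemma~\ref{lem:laplace}, in dimension $(1+o(1))N^2$. The deviation bound in that lemma then forces $\E\|X_\cV\|_2^2\le(1+o(1))N^2$. By (c), the same bound holds for $\E\|X\|_2^2$. Using (b) again,
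\[
H(\operatorname{Law}(X)\,|\,\gamma)=\frac12\E\|X\|_2^2+\frac m2\log(2\pi)-\log\vol(K')=o(N^2).
\]
We conclude by \eqref{eq:talagrand} in $\Hs^0$, since $\E\|G-G^0\|_2^2=1$.
\end{proof}

We now verify the three assumptions for $K'=K$ and $X=\sqrt NS_d$.

\emph{Assumption} (a). Proposition~\ref{prop:width} gives $\E\max_{x\in K}\langle G,x\rangle=\Lambda\,\E h(G)\le(1+o(1))N^2$. Urysohn's inequality then yields
\[
\Big(\frac{\vol K}{\vol\Ball}\Big)^{1/m}\le\frac{\E\max_{x\in K}\langle G,x\rangle}{\E\|G^0\|_2}\le(1+o(1))N .
\]

\emph{Assumption} (b). Fix $\eps\in(0,1)$ and put $\delta=\sqrt\eps$. Let
\[
K_\eps=K\cap(1+2\eps)N\Ball,\qquad\Omega=K_\eps+\eps N\Ball .
\]
By Proposition~\ref{prop:approx}, $\gamma(\Omega)\to1$. Let $\cQ^0$ be the projection of $\cQ$ onto $\Hs^0$. For $Q\in\cQ$ we have $bI\pm Q\in\cC$, so $\Tr(bI+Q)\le2bN$ and $Q^0\in(2bN/\Lambda)K$. Since $2bN/\Lambda=16\sqrt\theta<60$ and $\|Q\|_2\le4N$, we get $\cQ^0\subset60K_\eps$. By Lemma~\ref{lem:cube}, every $x\in\Omega$ satisfies
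\[
\Pb\big(x+\delta G^0\in K_\eps+\delta\cQ^0\big)\ge2^{-p^2}e^{-\eps N^2/2}.
\]
Integrating over $x$ and using \eqref{eq:gaussvol}, we find
\[
(1+60\delta)^m\vol(K_\eps)\ge\vol(K_\eps+\delta\cQ^0)\ge2^{-p^2}e^{-\eps N^2/2}\vol(\Omega)\ge v_Ne^{-\eps N^2/2-o(N^2)} .
\]
Letting $\eps$ tend to $0$ slowly enough proves (b).

\emph{Assumption} (c). By Lemma~\ref{lem:marginals}, $\E\|X_{\cV_i}\|_2^2\le\Lambda^2d^2/N^3=N^2/(\theta p)$. This is where the uniform measure differs from the model of \cite{LSY}. In that model, the components in $\cV_1$ and $\cV_2$ carry a positive fraction of the variance, and they are responsible for the classical convolution in the limit.

Lemma~\ref{lem:criterion} now gives \eqref{eq:coupling}. Wigner's theorem and the Hoffman--Wielandt inequality imply $S_d\Rightarrow\mu_{sc}$. Together with Proposition~\ref{prop:existence}, this proves Theorem~\ref{th:main}. \qed

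\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Write $\omega=I/N-X/(N\sqrt{\theta d})$. Then $X$ is uniform on the dilated polar body
\[
K'=\{x\in\Hs^0:\ \langle x,x'\rangle\le N^2\text{ for all }x'\in K\},
\]
and we apply Lemma~\ref{lem:criterion} to it. The body $K$ has its centroid at $0$, so Santal\'o's inequality gives $\vol(K)\vol(K')\le\vol(N\Ball)^2$. Thus (a) for $K'$ follows from (b) for $K$. Since $h(G)$ has variance at most $1$, Proposition~\ref{prop:width} shows that $G^0\in(1+o(1))(K'\cap N\Ball)$ with probability tending to one. Then \eqref{eq:gaussvol} gives (b). Finally, Lemma~\ref{lem:marginals} for $\cC^*$ gives $\E\|X_{\cV_i}\|_2^2\le\theta d^3/N=o(N^2)$, which is (c). Since $\sqrt{\theta/p}\,(N\omega-I)=-X/\sqrt N$, the corollary follows.
\end{proof}

\end{document}
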